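\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\allowdisplaybreaks
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newenvironment{roster}{\begin{enumerate}[font=\upshape,label=\Alph*.]}{\end{enumerate}}

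\begin{document}

\title[The initial value problem for the non-chiral ILW equation]{The initial value problem for the non-chiral intermediate long wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the initial value problem for the non-chiral intermediate long wave equation on the line, for arbitrary real data in $H^s$ with $s>-1/2$. We obtain (a) a self-adjoint Lax operator on the Hardy space of a strip, (b) a formula that expresses the solution through the Lax operator of the initial data, and (c) global well-posedness in $H^s$ for $-1/2<s<0$. Well-posedness fails for $s<-1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The non-chiral intermediate long wave (ILW) equation describes two interacting families of nonlinear waves that travel in opposite directions. It was introduced by Berntson, Langmann, and Lenells \cite{BLL1} and reads
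\begin{equation}\label{ncilw}
\begin{split}
&u_t+2uu_x+Tu_{xx}+\tilde Tv_{xx}=0,\\
&v_t-2vv_x-Tv_{xx}-\tilde Tu_{xx}=0,
\end{split}
\end{equation}
where $x,t\in\R$, $\delta>0$, and
\[
T\coloneqq\ii\coth(\delta D),\qquad \tilde T\coloneqq\ii\csch(\delta D),\qquad D\coloneqq-\ii\partial_x .
\]
In \cite{BLL2} the same authors found a Lax pair, a Hirota form, a B\"acklund transformation, and infinitely many conservation laws for \eqref{ncilw}. The first open problem they list is to turn this integrability into a method for solving the initial value problem.

In this paper we give such a method for all real data in $H^s(\R)$, $s>-1/2$. It requires no smallness, no weighted decay, and no spectral assumption. In place of the inverse scattering transform proposed in \cite{BLL2}, we obtain a direct operator formula.

Take $\delta=\pi$, and place $u$ and $-v$ on the lower and upper edges of the strip $|\im z|<\pi/2$. We show that \eqref{ncilw} has a self-adjoint Lax operator on the Hardy space of this strip. Let $L_0$ be the Lax operator of the initial data, let $Y$ be multiplication by $e^z$, and set
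\begin{equation}\label{introY}
Y(t)=\lim_{\beta\uparrow1}\,e^{-\beta tL_0}\,Y^\beta\,e^{-\beta tL_0}.
\end{equation}
Then the harmonic extension of $(u,-v)$ at time $t$, evaluated at the point $z$, equals
\begin{equation}\label{introformula}
-\tfrac12\tan(\im z)-\ip{L_0g}{g},\qquad\text{where}\quad Y(t)^*g=e^{\bar z}g,\quad \|g\|=1 .
\end{equation}
Theorem \ref{formulath} gives the precise statement. In Theorem \ref{wpth} we deduce that \eqref{ncilw} is globally well-posed in $H^s$ for $-1/2<s<0$, and we show that the threshold $-1/2$ cannot be lowered.

\subsection{The equation on the boundary of a strip}

If $(u,v)$ solves \eqref{ncilw}, then $\lambda(u,v)(\lambda x,\lambda^2t)$ solves it with $\delta$ replaced by $\delta/\lambda$. We therefore assume from now on that $\delta=\pi$. Let
\[
\Omega\coloneqq\{z=x+\ii y:|y|<\pi/2\},\qquad \Gamma_\pm\coloneqq\R\pm\ii\pi/2,\qquad\Gamma\coloneqq\Gamma_-\cup\Gamma_+ .
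\]
We identify a function $F$ on $\Gamma$ with the column vector with entries $F(x-\ii\pi/2)$ and $F(x+\ii\pi/2)$. Products are taken pointwise on $\Gamma$. For $U\coloneqq(u,-v)$, the system \eqref{ncilw} becomes
\begin{equation}\label{Ueq}
U_t+2UU_x+A_x=0,\qquad A\coloneqq\cT U_x,\qquad \cT\coloneqq\begin{pmatrix}T&-\tilde T\\ \tilde T&-T\end{pmatrix}.
\end{equation}

We write $H^r$ for the Sobolev space on $\Gamma$ or on $\R$, and $\|\cdot\|_r$ for its norm. We put $\|\cdot\|=\|\cdot\|_0$ and $\ip{F}{G}=\int F\bar G\,\dd x$. The function $U$ is always real. A \emph{smooth solution} is a solution in $C^\infty(\R;H^\infty)$, where $H^\infty=\bigcap_rH^r$. By Proposition \ref{apriori}, every datum in $H^\infty$ gives a unique smooth solution.

\subsection{Related work}

Multi-soliton solutions of \eqref{ncilw} were found in \cite{BLL1}, and the results of \cite{BLL2} were extended to the periodic case in \cite{BLL3}. We know of no earlier solution formula for general data and of no earlier low-regularity theory for \eqref{ncilw}.

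The closest result is G\'erard's explicit formula for the Benjamin--Ono (BO) equation \cite{G}; see also \cite{Chen,KLV}. We borrow his idea of following a multiplication operator on a Hardy space along the Lax flow. Our Lax pair is the strip analogue of the BO pair in \cite{GK,G}. For the BO equation the multiplication operator evolves linearly in $t$. Here it evolves through the unbounded operators $e^{-tL_0}$, and our main task is to make sense of this. The shape of \eqref{introY} recalls the matrix solution of the hyperbolic Calogero--Moser system due to Olshanetsky and Perelomov \cite{OP}.

Killip, Laurens, and Vi\c{s}an \cite{KLV} proved well-posedness of the BO equation in $H^s(\R)$ for $s>-1/2$ by the method of commuting flows. Explicit formulas were used to extend other flows to rough data in \cite{GP,KLV2}. Our a priori bounds follow Chapouto, Forlano, Li, Oh, and Pilod \cite{CFLOP}, who treated the standard ILW equation as a perturbed BO equation with the help of the functional of \cite{KLV}. The soliton argument for ill-posedness is also modeled on \cite{CFLOP}.

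For the standard ILW equation, well-posedness is known in $H^s$, $s>-1/2$, on the circle \cite{GL} and in $L^2$ on the line \cite{IS}. Uniform bounds for $-1/2<s\le0$ are proved in \cite{HKV}. Perry and Wu \cite{PW} have constructed the direct scattering transform, mostly for small data, and leave the inverse problem open. Conjugation by exponential weights, which is central below, also appears in the study of the ILW transmission coefficient in \cite{KVW}. These results do not cover \eqref{ncilw}, and ours do not cover the standard ILW equation.

\subsection{Plan}

Section \ref{laxsec} constructs the Lax pair. The solution formula is stated and proved in Section \ref{formulasec}, and well-posedness is treated in Section \ref{wpsec}. Section \ref{discussion} lists open problems. Appendix \ref{app} contains the global existence of smooth solutions and their a priori bounds.

Throughout, we fix $s\in(-1/2,0)$ and put $\theta\coloneqq s+1/2$. This loses no generality in the solution formula, since smoother data also lie in $H^s$. For $\kappa\geq1$ we write
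\[
\Lambda_\kappa\coloneqq(D^2+\kappa^2)^{1/2},\qquad\|U\|_{s,\kappa}\coloneqq\|\Lambda_\kappa^sU\|,
\]
so that $\kappa^s\|U\|_s\le\|U\|_{s,\kappa}\le\|U\|_s$. All constants may depend on $s$.

\section{Self-adjoint Lax pair}\label{laxsec}

Let $\cH\subset L^2(\Gamma)$ be the Hardy space of $\Omega$, identified with its space of boundary values. By the Paley--Wiener theorem, $f\in\cH$ if and only if $\hat f(\xi)$ is, for almost every $\xi$, a multiple of the vector
\[
\nu(\xi)\coloneqq(e^{\pi\xi/2},e^{-\pi\xi/2})^{\mathsf T}.
\]
The orthogonal projection onto $\cH$ is therefore the Fourier multiplier
\[
\Pi(\xi)=\frac{\nu(\xi)\nu(\xi)^{\mathsf T}}{2\cosh\pi\xi}.
\]
We put $\cH^r\coloneqq\Pi H^r$. In operator formulas, $\Pi F$ denotes the map $f\mapsto\Pi(Ff)$ on $\cH$. Multiplication by a bounded analytic function $a$ on $\Omega$ preserves $\cH$. Hence, for bounded $F$,
\begin{equation}\label{toeplitz}
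(\Pi F)(\Pi a)=\Pi(Fa),\qquad(\Pi\bar a)(\Pi F)=\Pi(\bar aF).
\end{equation}

The harmonic extension of $U=(u,-v)\in H^s$ to $\Omega$ is
\begin{equation}\label{poisson}
(\cP U)(x+\ii y)=\frac{\cos y}{2\pi}\int_\R\bigg(\frac{u(x')}{\cosh(x-x')+\sin y}-\frac{v(x')}{\cosh(x-x')-\sin y}\bigg)\dd x'.
\end{equation}
It tends in $H^s$ to $u$ as $y\downarrow-\pi/2$ and to $-v$ as $y\uparrow\pi/2$, so it determines $U$. The normalized reproducing kernel of $\cH$ at $z=x+\ii y$ is
\[
k_z(z')=\Big(\frac{\cos y}{4\pi}\Big)^{1/2}\sech\frac{z'-\bar z}{2}.
\]

We have
\[
\int_\R\frac{\dd\eta}{\Lambda_\kappa(\eta)\Lambda_\kappa(\xi+\eta)}\lesssim\frac{\log(2+|\xi|/\kappa)}{\Lambda_\kappa(\xi)}\lesssim\kappa^{-2\theta}\Lambda_\kappa(\xi)^{2s}.
\]
As in \cite{KLV}, this gives a Hilbert--Schmidt bound for multiplication by any $F\in H^s$:
\begin{equation}\label{HS}
\|\Lambda_\kappa^{-1/2}F\Lambda_\kappa^{-1/2}\|_{\rm HS}\lesssim\kappa^{-\theta}\|F\|_{s,\kappa}.
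\end{equation}
Thus, for $U\in H^s$, the operator
\[
L=L_U\coloneqq D-\Pi U
\]
is bounded from $\cH^{1/2}$ to $\cH^{-1/2}$. For $g\in\cH^{1/2}$, the expression $\ip{Lg}{g}$ denotes the pairing between these two spaces.

\begin{theorem}[Self-adjoint Lax pair]\label{laxth}\leavevmode
\begin{roster}
\item For $U\in H^s$, the operator $L$ with domain $\{f\in\cH^{1/2}:Lf\in\cH\}$ is self-adjoint on $\cH$. Its form domain is $\cH^{1/2}$, and
\begin{equation}\label{normequiv}
\|(1+L^2)^{1/4}f\|\simeq\|f\|_{1/2},
\end{equation}
with constants depending only on a bound for $\|U\|_s$.
\item The function $U$ is recovered from $L$ by
\begin{equation}\label{berezin}
(\cP U)(z)=-\tfrac12\tan y-\ip{Lk_z}{k_z},\qquad z=x+\ii y\in\Omega .
\end{equation}
\item A function $U\in C^\infty(\R;H^\infty)$ solves \eqref{Ueq} if and only if $L_t=[B,L]$, where $B$ is the bounded skew-adjoint operator
\[
B\coloneqq-\ii\big(\Pi A+(\Pi U)^2\big).
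\]
\end{roster}
\end{theorem}

\begin{proof}
A. By \eqref{HS}, there is a $\kappa_0$, depending only on a bound for $\|U\|_s$, such that the Neumann series for $(L\mp\ii\kappa)^{-1}:\cH^{-1/2}\to\cH^{1/2}$ converges for $\kappa\ge\kappa_0$. It gives
\[
(L\mp\ii\kappa)^{-1}-(D\mp\ii\kappa)^{-1}=\Lambda_\kappa^{-1/2}\,{\rm O}(\kappa^{-\theta}\|U\|_s)\,\Lambda_\kappa^{-1/2}.
\]
Since $L$ is symmetric and $L\mp\ii\kappa$ are onto, $L$ is self-adjoint. Subtracting the two resolvents, we find
\[
\big|\ip{[(L^2+\kappa^2)^{-1}-(D^2+\kappa^2)^{-1}]f}{f}\big|\lesssim\kappa^{-1-\theta}\|U\|_s\ip{\Lambda_{\kappa_0}^{-1}f}{f}.
\]
Integrate this over $\kappa\ge\kappa_0$ and use $\int_{\kappa_0}^\infty(\lambda^2+\kappa^2)^{-1}\dd\kappa\simeq(\lambda^2+\kappa_0^2)^{-1/2}$. For large $\kappa_0$ it follows that the positive operators $(L^2+\kappa_0^2)^{-1/2}$ and $\Lambda_{\kappa_0}^{-1}$ are comparable. Their inverses then have the same form domain and comparable forms, which is \eqref{normequiv}.

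B. The reproducing property gives $\ip{Dk_z}{k_z}=(Dk_z)(z)/k_z(z)=-\frac12\tan y$. On $\Gamma_\mp$ we have
\[
|k_z|^2=\frac{\cos y}{2\pi(\cosh(x-x')\pm\sin y)},
\]
so $\ip{Uk_z}{k_z}=(\cP U)(z)$.

C. Put $a\coloneqq U_x-\ii A=(1-\ii\cT)U_x$. The symbol of $(1-\ii\cT)\partial_x$ is
\[
\frac{\ii\xi}{\sinh\pi\xi}\begin{pmatrix}e^{\pi\xi}&-1\\1&-e^{-\pi\xi}\end{pmatrix}.
\]
It is ${\rm O}(1+|\xi|)$ and its columns are multiples of $\nu$. Hence $a\in\cH^\infty\coloneqq\Pi H^\infty$, and in particular $a$ is bounded and analytic. Using $[\Pi F,D]=\ii\Pi F_x$ and then \eqref{toeplitz}, we obtain
\begin{align*}
[B,L]&=\Pi A_x+\ii[\Pi A,\Pi U]+(\Pi U)(\Pi U_x)+(\Pi U_x)(\Pi U)\\
&=\Pi A_x+(\Pi\bar a)(\Pi U)+(\Pi U)(\Pi a)=\Pi(A_x+2UU_x).
\end{align*}
Thus $[B,L]-L_t=\Pi F$ with $F=U_t+2UU_x+A_x$. If this operator vanishes, then $(\cP F)(z)=\ip{Fk_z}{k_z}=0$ for all $z$, and so $F=0$.
\end{proof}

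\section{Solution formula}\label{formulasec}

For $|\alpha|<1/2$ we introduce the weighted spaces
\[
\cD_\alpha\coloneqq\{h\in\cH^{1/2}:e^{\alpha z}h\in\cH^{1/2}\},\qquad\cD\coloneqq\bigcap_{|\alpha|<1/2}\cD_\alpha ,
\]
where $\cD_\alpha$ has the norm $\|h\|_{1/2}+\|e^{\alpha z}h\|_{1/2}$. For a Lax operator $L$ we put
\[
\cC_\alpha(L)\coloneqq\bigcup_{\epsilon>0}e^{-\epsilon L^2}\cD_\alpha,\qquad\cC(L)\coloneqq\bigcup_{\epsilon>0}e^{-\epsilon L^2}\cD .
\]
We show in Section \ref{weightsec} that $\cC(L)$ is a subspace of $\cD$, that it is dense in $\cH$, and that it is invariant under $e^{bL}$ for every $b\in\C$.

Let $U_0\in H^s$, $L_0\coloneqq L_{U_0}$, $t\in\R$, and $0<\beta<1$. The product in \eqref{introY} is defined through the form
\begin{equation}\label{qdef}
\fq_\beta(g_1,g_2)\coloneqq\int_\Gamma e^{\beta z}\,\big(e^{-\beta tL_0}g_1\big)\,\overline{\big(e^{-\beta tL_0}g_2\big)}\,\dd x,\qquad g_1,g_2\in\cC(L_0).
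\end{equation}
This form is sectorial because $|\arg e^{\beta z}|=\beta\pi/2$ on $\Gamma$. Recall that a densely defined closed sectorial form determines a unique $m$-sectorial operator \cite[Theorem VI.2.1]{Kato}. Finally, let $Y$ be multiplication by $e^z$ with domain $\{h\in\cH:e^zh\in\cH\}$.

\begin{theorem}[Solution of the initial value problem]\label{formulath}
Let $U_0\in H^s$ and $t\in\R$.
\begin{roster}
\item The form $\fq_\beta$ is closable. Let $Y_\beta(t)$ be the operator associated with its closure. There is an operator $Y(t)$, unitarily equivalent to $Y$, such that
\[
(1+Y_\beta(t))^{-1}\to(1+Y(t))^{-1}\quad\text{strongly as }\beta\uparrow1 .
\]
\item For each $z=x+\ii y\in\Omega$, the solutions of $Y(t)^*g=e^{\bar z}g$ are the multiples of a unit vector $g_{z,t}\in\cH^{1/2}$. There is a unique $U(t)\in H^s$ such that
\begin{equation}\label{formula}
(\cP U(t))(z)=-\tfrac12\tan y-\ip{L_0g_{z,t}}{g_{z,t}},\qquad z\in\Omega .
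\end{equation}
Its Lax operator is unitarily equivalent to $L_0$.
\item Let $U_n$ be smooth solutions with $U_n(0)\rightharpoonup U_0$ weakly in $H^s$, and let $t_n\to t$. Then $U_n(t_n)\rightharpoonup U(t)$ weakly in $H^s$. In particular, if $U_0\in H^\infty$, then \eqref{formula} gives the smooth solution with datum $U_0$.
\end{roster}
\end{theorem}

The idea of the proof is that, after conjugation by $e^{\beta z/2}$, the Lax flow preserves the form of $Y^\beta$ up to an error proportional to $\cos(\beta\pi/2)$. This is the identity \eqref{key} below.

In this section we write
\[
c\coloneqq\cos\pi\alpha .
\]
Implicit constants may depend on bounds for $\|U\|_s$ and $|t|$, but not on $\alpha$.

\subsection{Exponential weights}\label{weightsec}

Define
\[
E_\alpha\coloneqq e^{\alpha(z-\bar z)}\big|_\Gamma=\begin{pmatrix}e^{-\ii\pi\alpha}&0\\0&e^{\ii\pi\alpha}\end{pmatrix},\qquad
\Pi_\alpha(\xi)\coloneqq\frac{\nu(\xi)\nu(\xi)^{\mathsf T}E_{-\alpha}}{2\cosh\pi(\xi+\ii\alpha)} .
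\]
Since $\nu^{\mathsf T}E_{-\alpha}\nu=2\cosh\pi(\xi+\ii\alpha)$, the multiplier $\Pi_\alpha$ is a bounded projection onto $\cH$. Note also that $\re\ip{E_{\pm\alpha}f}{f}=c\|f\|^2$.

\begin{lemma}\label{projlemma}
Let $|\alpha|<1/2$. If $F$ and $e^{\alpha z}F$ lie in $H^r$, and $\kappa\in\R$ satisfies $|\kappa|\ge1$, then
\begin{equation}\label{conj}
e^{\alpha z}\Pi F=\Pi_\alpha e^{\alpha z}F,\qquad e^{\alpha z}(D-\ii\kappa)^{-1}F=(D+\ii\alpha-\ii\kappa)^{-1}e^{\alpha z}F .
\end{equation}
Moreover,
\begin{equation}\label{algebra}
\Pi E_{-\alpha}\Pi_\alpha=\Pi E_{-\alpha},\qquad\Pi E_\alpha\Pi_\alpha=\Pi E_\alpha+2c(\Pi_\alpha-\Pi),
\end{equation}
and for $U\in H^s$ and $f\in\cH^{1/2}$,
\begin{equation}\label{smoothing}
\|(\Pi_\alpha-\Pi)Uf\|_{1/2}\lesssim c^{-1/2}\|f\|_{1/2},\qquad\|D(\Pi_\alpha-\Pi)Uf\|_{1/2}\lesssim\|f\|_{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
If $m$ is bounded and analytic near the strip $|\im\xi|\le|\alpha|$, a shift of contour gives $e^{\alpha x}m(D)=m(D+\ii\alpha)e^{\alpha x}$. This holds first on test functions and then by density. Since $e^{\alpha z}=e^{\alpha x}E_{\alpha/2}$ on $\Gamma$ and $E_{\alpha/2}\nu(\xi+\ii\alpha)=\nu(\xi)$, we get \eqref{conj}.

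The first identity in \eqref{algebra} follows by multiplying the symbols. The second follows from the first and $E_\alpha=2c-E_{-\alpha}$.

Subtracting the symbols gives
\[
\Pi_\alpha(\xi)-\Pi(\xi)=\frac{\ii\sin\pi\alpha}{2\cosh\pi\xi\,\cosh\pi(\xi+\ii\alpha)}\begin{pmatrix}1&-e^{\pi\xi}\\e^{-\pi\xi}&-1\end{pmatrix},
\]
whose norm is $|\sin\pi\alpha|\,(c^2+\sinh^2\pi\xi)^{-1/2}$. By the Cauchy--Schwarz inequality,
\[
|\widehat{Uf}(\xi)|\lesssim(1+\xi^2)^{1/4}\|U\|_{-1/2}\|f\|_{1/2}.
\]
Now \eqref{smoothing} follows from
\[
\int_\R\frac{(1+\xi^2)\,\dd\xi}{c^2+\sinh^2\pi\xi}\lesssim\frac1c,\qquad\int_\R\frac{\xi^2(1+\xi^2)\,\dd\xi}{c^2+\sinh^2\pi\xi}\lesssim1 .\qedhere
\]
\end{proof}

By \eqref{conj}, we have $e^{\alpha z}Lh=L^{(\alpha)}e^{\alpha z}h$ for $h\in\cD_\alpha$, where
\begin{equation}\label{Lalpha}
L^{(\alpha)}\coloneqq D+\ii\alpha-\Pi_\alpha U=L+\ii\alpha-(\Pi_\alpha-\Pi)U .
\end{equation}

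\begin{lemma}\label{grouplemma}
For $U\in H^s$, the operators $e^{\ii\sigma L}$, $\sigma\in\R$, form a strongly continuous group on $\cD_\alpha$ with norm at most $C\exp(Cc^{-1/2}|\sigma|)$. If $U_n\rightharpoonup U$ in $H^s$, then $e^{\ii\sigma L_{U_n}}\to e^{\ii\sigma L_U}$ strongly on $\cD_\alpha$.
\end{lemma}

\begin{proof}
We use three standard facts about semigroups from \cite[Chapter III]{EN}: the bounded perturbation theorem, the exponential formula, and the Trotter--Kato theorem.

By \eqref{normequiv}, $e^{\ii\sigma L}$ is a bounded strongly continuous group on $\cH^{1/2}$. By \eqref{smoothing}, $L^{(\alpha)}-L$ has norm ${\rm O}(c^{-1/2})$ on this space. Hence $\ii L^{(\alpha)}$ generates a group on $\cH^{1/2}$ with the stated bound.

For large $|\kappa|$, the Neumann series for $(L-\ii\kappa)^{-1}$ and $(L^{(\alpha)}-\ii\kappa)^{-1}$ converge as maps $\cH^{-1/2}\to\cH^{1/2}$, by \eqref{HS}. Applying \eqref{conj} term by term, we find
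\[
e^{\alpha z}(L-\ii\kappa)^{-1}h=(L^{(\alpha)}-\ii\kappa)^{-1}e^{\alpha z}h,\qquad h\in\cD_\alpha .
\]
The formula $e^{\ii\sigma L}=\lim_{j\to\infty}(1-\ii\sigma L/j)^{-j}$, and the same formula for $L^{(\alpha)}$, now give $e^{\alpha z}e^{\ii\sigma L}h=e^{\ii\sigma L^{(\alpha)}}e^{\alpha z}h$. This proves the first claim.

If $U_n\rightharpoonup U$, then $(U_n-U)f\to0$ in $H^{-1/2}$ for each $f\in H^{1/2}$. For test functions this follows from Rellich's theorem, because $s>-1/2$, and \eqref{HS} extends it to all $f$. The resolvent identity then shows that $(L_{U_n}^{(\alpha)}-\ii\kappa)^{-1}\to(L_U^{(\alpha)}-\ii\kappa)^{-1}$ strongly on $\cH^{1/2}$ for large $|\kappa|$. The groups obey a common exponential bound, so they converge strongly by the Trotter--Kato theorem. Applying this for $\alpha$ and for $0$ proves the second claim.
\end{proof}

Let $\phi(\lambda)=\lambda^je^{-b_2\lambda^2+b_1\lambda}$ with $j\ge0$ an integer and $\re b_2>0$. Then $\phi(L)$ is the integral of $e^{\ii\sigma L}$ against a function of $\sigma$ with Gaussian decay. Lemma \ref{grouplemma} therefore has the following consequences, which we use freely.
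\begin{enumerate}[label=(\roman*)]
\item $\phi(L)$ is bounded on $\cD_\alpha$ and depends smoothly on $b_1$ and $b_2$.
\item $e^{-\epsilon L^2}\to1$ strongly on $\cD_\alpha$ as $\epsilon\downarrow0$.
\item If $U_n\rightharpoonup U$ and the parameters $b_1,b_2$ of $\phi_n$ converge to those of $\phi$, then $\phi_n(L_{U_n})\to\phi(L_U)$ strongly on $\cD_\alpha$.
\item $\cC_\alpha(L)\subset\cD_\alpha$ and $\cC(L)\subset\cD$ are linear spaces. They are invariant under $L$, $e^{bL}$, and $e^{\ii tL^2}$, as one sees by splitting off a factor $e^{-\epsilon L^2/2}$.
\end{enumerate}
We also need the space
\[
\cS\coloneqq\{h\in\cH:e^{bz}h\in\cH^1\text{ for all }b\in\R\}\subset\cD .
\]
It contains $e^{-\epsilon z^2}\cH^1$ for every $\epsilon>0$, so it is dense in $\cH$. By (ii), so is $\cC(L)$.

\subsection{The weighted Lax flow}

The next definition collects the properties of the Lax flow that survive weak limits.

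\begin{definition}
Let $U_0,U_1\in H^s$ have Lax operators $L_0,L_1$. Let $t\in\R$ and $M\ge1$, and put $Z_\alpha\coloneqq e^{\alpha z}e^{-2\alpha tL_0}$. A unitary operator $V$ on $\cH$ is a \emph{$(t,M)$-link} from $U_0$ to $U_1$ if
\[
VL_0V^*=L_1,\qquad V\cC(L_0)=\cC(L_1),
\]
and if, for all $|\alpha|<1/2$ and $g,g_1,g_2\in\cC(L_0)$,
\begin{gather}
M^{-1}\|Z_\alpha g\|_{1/2}\le\|e^{\alpha z}Vg\|_{1/2}\le M\|Z_\alpha g\|_{1/2},\label{link1}\\
\big|\ip{E_\alpha Z_\alpha g_1}{Z_\alpha g_2}-\ip{E_\alpha e^{\alpha z}Vg_1}{e^{\alpha z}Vg_2}\big|\le Mc^{3/4}\|e^{\alpha z}Vg_1\|_{1/2}\|Z_\alpha g_2\|.\label{link2}
\end{gather}
\end{definition}

For $\alpha=\beta/2$, the first term in \eqref{link2} is $\fq_\beta(g_1,g_2)$.

\begin{proposition}\label{smoothlink}
Let $U$ be a smooth solution with $\|U(\tau)\|_s\le M_0$ for $|\tau|\le t_*$. For $|t|\le t_*$ there is a $(t,M)$-link from $U(0)$ to $U(t)$, where $M$ depends only on $M_0$ and $t_*$.
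\end{proposition}

\begin{proof}
\emph{Step 1: the unitary operator.} Let $W_\tau=BW$ with $W(0)=1$. The operator $B$ is bounded on every $\cH^r$ and, by \eqref{conj}, on every $\cD_\alpha$. Hence $W(\tau)$ is bounded and invertible on these spaces. It is unitary on $\cH$, and $L(\tau)W(\tau)=W(\tau)L_0$ by Theorem \ref{laxth}C. Put
\[
V(\tau)\coloneqq W(\tau)e^{\ii\tau L_0^2}.
\]
Then $V(\tau)L_0V(\tau)^*=L(\tau)$ and $V(\tau)\cC(L_0)=\cC(L(\tau))$. By \eqref{normequiv}, $V(\tau)$ and $V(\tau)^*$ are bounded on $\cH^{1/2}$ in terms of $M_0$ alone. On $\cH^\infty$ we have $V_\tau=PV$, where
\[
P=B+\ii L^2=\ii D^2-2\ii D\Pi U+a=\Pi P^\flat .
\]
Here $a=U_x-\ii A$ as before, and
\[
P^\flat\coloneqq\ii D^2-2\ii DU+a=\ii D^2-\ii(DU+UD)-\ii A .
\]
The differential operator $P^\flat$ is skew-symmetric and commutes with $E_\alpha$.

\emph{Step 2: conjugation by the weight.} For $g\in\cC_\alpha(L_0)$ define
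\begin{equation}\label{fdef}
h(\tau)\coloneqq V(\tau)e^{2\alpha(\tau-t)L_0}g,\qquad f(\tau)\coloneqq e^{\alpha z}h(\tau).
\end{equation}
Then $f(0)=Z_\alpha g$ and $f(t)=e^{\alpha z}V(t)g$. By (i), $L(\tau)^jh(\tau)$ is $C^1$ with values in $\cD_\alpha$ for every $j$. Since $L-D$ and $L^{(\alpha)}-D$ are bounded on every $\cH^r$, both $h$ and $f$ are $C^1$ with values in $\cH^\infty$.

We have $h_\tau=(P+2\alpha L)h$. By \eqref{conj}, conjugation with $e^{\alpha z}$ turns $P+2\alpha L$ into
\[
\ii(D+\ii\alpha)^2-2\ii(D+\ii\alpha)\Pi_\alpha U+a+2\alpha(D+\ii\alpha-\Pi_\alpha U)=\ii D^2-2\ii D\Pi_\alpha U+a+\ii\alpha^2 .
\]
Therefore
\begin{equation}\label{feq}
f_\tau=(\Pi_\alpha P^\flat+\ii\alpha^2)f=(P+\ii\alpha^2+K)f,\qquad K\coloneqq-2\ii D(\Pi_\alpha-\Pi)U .
\end{equation}
The terms containing $\Pi_\alpha$ without a factor $D$ have cancelled. By \eqref{smoothing}, $K$ is bounded on $\cH^{1/2}$ uniformly in $\alpha$. Gronwall's inequality, applied to $(V^*f)_\tau=V^*(\ii\alpha^2+K)f$, gives
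\begin{equation}\label{fbound}
\|f(\tau)\|_{1/2}\simeq\|f(0)\|_{1/2},\qquad|\tau|\le t_* .
\end{equation}
This proves \eqref{link1}.

\emph{Step 3: the almost conserved form.} Let $f_1,f_2$ correspond to $g_1,g_2$ through \eqref{fdef}. Since $f_1,f_2\in\cH$ and $K=(\Pi_\alpha-\Pi)P^\flat$ on $\cH^\infty$, the identities \eqref{algebra} give
\begin{align*}
\ip{E_\alpha\Pi_\alpha P^\flat f_1}{f_2}&=\ip{E_\alpha P^\flat f_1}{f_2}+2c\ip{Kf_1}{f_2},\\
\ip{E_\alpha f_1}{\Pi_\alpha P^\flat f_2}&=\ip{f_1}{E_{-\alpha}\Pi_\alpha P^\flat f_2}=\ip{E_\alpha f_1}{P^\flat f_2}.
\end{align*}
Adding these and using the skew-symmetry of $P^\flat$, we arrive at
\begin{equation}\label{key}
\frac{\dd}{\dd\tau}\ip{E_\alpha f_1}{f_2}=2c\,\ip{Kf_1}{f_2}.
\end{equation}
By \eqref{fbound}, the right-hand side is ${\rm O}\big(c\|f_1(t)\|_{1/2}\|f_2(\tau)\|_{-1/2}\big)$. So \eqref{link2} follows by integration once we show that
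\begin{equation}\label{negbound}
\|f_2(\tau)\|_{-1/2}\lesssim c^{-1/4}\|f_2(0)\|.
\end{equation}

\emph{Step 4: proof of \eqref{negbound}.} Let $\kappa=C_0c^{-1/2}$, where $C_0$ is large in terms of $M_0$. By the group bound in Lemma \ref{grouplemma}, $(L_0-\ii\kappa)^{-1}$ is bounded on $\cD_\alpha$. Hence $g_3\coloneqq(L_0-\ii\kappa)^{-1}g_2$ lies in $\cC_\alpha(L_0)$. The corresponding function $f_3$ satisfies
\[
f_2(\tau)=(L^{(\alpha)}(\tau)-\ii\kappa)f_3(\tau).
\]
By \eqref{normequiv}, the operator $(L_0-\ii\kappa)^{-1}$ has norm ${\rm O}(\kappa^{-1/2})$ from $\cH$ to $\cH^{1/2}$ and norm ${\rm O}(\kappa^{-1})$ on $\cH^{1/2}$. Thus \eqref{Lalpha} and \eqref{smoothing} give
\[
\|f_3(0)\|_{1/2}\lesssim\kappa^{-1/2}\|f_2(0)\|+\kappa^{-1}c^{-1/2}\|f_3(0)\|_{1/2}.
\]
For large $C_0$ the last term is absorbed, and $\|f_3(0)\|_{1/2}\lesssim c^{1/4}\|f_2(0)\|$. Using \eqref{fbound} for $f_3$, we conclude that
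\[
\|f_2(\tau)\|_{-1/2}\lesssim(\kappa+c^{-1/2})\|f_3(\tau)\|_{1/2}\lesssim c^{-1/4}\|f_2(0)\|.\qedhere
\]
\end{proof}

\begin{proposition}\label{limitlink}
Let $V_n$ be $(t_n,M)$-links from $U_{0,n}$ to $U_{1,n}$. Suppose that $t_n\to t$ and that $U_{j,n}\rightharpoonup U_j$ in $H^s$ for $j=0,1$. Then there is a $(t,M)$-link from $U_0$ to $U_1$.
\end{proposition}

\begin{proof}
Call a sequence \emph{$\cD$-bounded} if it is bounded in each $\cD_\alpha$. By Rellich's theorem, such a sequence is precompact for each of the norms $\|e^{\alpha z}\cdot\|$, $|\alpha|<1/2$, since slightly larger and smaller values of $\alpha$ control its tails. Its limit points lie in $\cD$.

Let $L_{j,n}$ be the Lax operator of $U_{j,n}$, and let $h\in\cD$ and $\epsilon>0$. The sequences
\begin{equation}\label{twoseq}
V_ne^{-\epsilon L_{0,n}^2}h\qquad\text{and}\qquad V_n^*e^{-\epsilon L_{1,n}^2}h
\end{equation}
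are $\cD$-bounded. For the first, use (iii) and the right inequality in \eqref{link1}. For the second, use the left inequality with $g=V_n^*e^{2\alpha t_nL_{1,n}}e^{-\epsilon L_{1,n}^2}h$.

By \eqref{normequiv}, $\|(1-e^{-\epsilon L_{j,n}^2})h\|\lesssim\epsilon^{1/4}\|h\|_{1/2}$ uniformly in $n$. Hence $V_nh$ and $V_n^*h$ are precompact in $\cH$. Along a diagonal subsequence, $V_n\to V$ and $V_n^*\to V^*$ strongly, so $V$ is unitary. Lemma \ref{grouplemma} gives $Ve^{\ii\sigma L_0}=e^{\ii\sigma L_1}V$, that is, $VL_0V^*=L_1$.

The limits of \eqref{twoseq} lie in $\cD$. Thus $Ve^{-2\epsilon L_0^2}h=e^{-\epsilon L_1^2}Ve^{-\epsilon L_0^2}h\in\cC(L_1)$. The same argument applies to $V^*$, so $V\cC(L_0)=\cC(L_1)$.

It remains to prove the two estimates. Write $g_1=V^*e^{-\epsilon_1L_1^2}h_1$ and $g_2=e^{-\epsilon_2L_0^2}h_2$ with $h_1,h_2\in\cD$, and set
\[
g_{1,n}\coloneqq V_n^*e^{-\epsilon_1L_{1,n}^2}h_1,\qquad g_{2,n}\coloneqq e^{-\epsilon_2L_{0,n}^2}h_2 .
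\]
Fix $\alpha$. By (iii), the sequences $V_ng_{1,n}$ and $e^{-2\alpha t_nL_{0,n}}g_{2,n}$ converge in $\cD_\alpha$. The sequences $e^{-2\alpha t_nL_{0,n}}g_{1,n}$ and $V_ng_{2,n}$ converge in $\cH$, and they are $\cD$-bounded by the argument used for \eqref{twoseq}. They therefore converge for the norm $\|e^{\alpha z}\cdot\|$. So every term in \eqref{link2} passes to the limit. Weak lower semicontinuity gives the left inequality in \eqref{link1} for $g_1$ and the right inequality for $g_2$. Since both vectors are arbitrary elements of $\cC(L_0)$, this proves \eqref{link1}.
\end{proof}

\subsection{Proof of Theorem \ref{formulath}}

Let $\alpha=\beta/2$. Then
\[
\fq_\beta(g_1,g_2)=\ip{E_\alpha Z_\alpha g_1}{Z_\alpha g_2},\qquad\re\fq_\beta(g,g)=c\|Z_\alpha g\|^2 .
\]

\emph{Step 1: closability.} It suffices to show that $Z_\alpha:\cC(L_0)\to\cH$ is closable. Suppose that $g_n\to0$ and $Z_\alpha g_n\to f$ in $\cH$. For $h\in\cC(L_0)$,
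\[
\ip{E_{-\alpha}f}{e^{-\alpha z}h}=\lim_n\ip{e^{-2\alpha tL_0}g_n}{h}=\lim_n\ip{g_n}{e^{-2\alpha tL_0}h}=0 .
\]
By (ii), the closure of $e^{-\alpha z}\cC(L_0)$ contains $e^{-\alpha z}\cS=\cS$, so it equals $\cH$. Hence $c\|f\|^2=\re\ip{E_{-\alpha}f}{f}=0$. From now on, $Z_\alpha$ and $\fq_\beta$ denote the closures.

\emph{Step 2: the limit $\beta\uparrow1$.} Take $U_n$ and $t_n$ as in part C; such sequences exist by density of $H^\infty$. By Proposition \ref{apriori}, the $U_n$ are bounded in $H^s$ on compact time intervals, uniformly in $n$. Let $U_1$ be any weak limit point of $U_n(t_n)$. Propositions \ref{smoothlink} and \ref{limitlink} provide a $(t,M)$-link $V$ from $U_0$ to $U_1$. We claim that
\begin{equation}\label{claim}
(1+Y_\beta(t))^{-1}\to V^*(1+Y)^{-1}V\quad\text{strongly as }\beta\uparrow1 .
\end{equation}

Fix $h\in\cS$ and put
\[
N\coloneqq\sup_{|\alpha|\le1/2}\|e^{\alpha z}h\|_{1/2},\qquad\psi_\beta\coloneqq V^*(1+e^{\beta z})h,\qquad d_\beta\coloneqq V^*h-(1+Y_\beta(t))^{-1}\psi_\beta .
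\]
As $\epsilon\downarrow0$, the vectors $e^{-\epsilon L_1^2}h$ converge to $h$ in $\cD_\alpha$. By \eqref{link1}, the vectors $Z_\alpha V^*e^{-\epsilon L_1^2}h$ then converge in $\cH$. So $V^*h$ lies in the domain of $Z_\alpha$, and \eqref{link2} holds for $g_1=V^*h$. For this choice, the second term in \eqref{link2} equals
\[
\ip{e^{\beta z}h}{Vg_2}=\ip{\psi_\beta-V^*h}{g_2}.
\]
By the definition of $Y_\beta(t)$, the estimate \eqref{link2} becomes
\[
|\fq_\beta(d_\beta,g_2)+\ip{d_\beta}{g_2}|\le MNc^{3/4}\|Z_\alpha g_2\|.
\]
This extends from $\cC(L_0)$ to the whole form domain. Taking $g_2=d_\beta$ and real parts, we get
\[
c\|Z_\alpha d_\beta\|^2+\|d_\beta\|^2\le MNc^{3/4}\|Z_\alpha d_\beta\|\le c\|Z_\alpha d_\beta\|^2+\tfrac14M^2N^2c^{1/2}.
\]
Hence $\|d_\beta\|\le\frac12MNc^{1/4}$, which tends to zero as $\beta\uparrow1$.

We also have $\psi_\beta\to V^*(1+e^z)h$ and $\|(1+Y_\beta(t))^{-1}\|\le1$. So \eqref{claim} holds on $V^*(1+e^z)\cS$. Since $|1+e^z|\geq1$ on $\overline\Omega$, this set equals $V^*\cS$ and is dense. This proves \eqref{claim}, and hence part A with $Y(t)=V^*YV$. The left-hand side of \eqref{claim} shows that $Y(t)$ depends only on $U_0$ and $t$.

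\emph{Step 3: reconstruction.} Let $z_0\in\Omega$. The range of $Y-e^{z_0}$ is
\[
\frac{e^z-e^{z_0}}{e^z+e^{\bar z_0}}\,\cH=\{f\in\cH:f(z_0)=0\},
\]
because the prefactor is the Blaschke factor of $\Omega$ at $z_0$. So $\ker(Y^*-e^{\bar z_0})$ is spanned by $k_{z_0}$.

Consequently, for each $z\in\Omega$, the kernel of $Y(t)^*-e^{\bar z}$ is spanned by $g_{z,t}=V^*k_z$. Since $VL_0V^*=L_1$, this vector lies in the form domain of $L_0$, and \eqref{berezin} gives
\[
(\cP U_1)(z)=-\tfrac12\tan y-\ip{L_1k_z}{k_z}=-\tfrac12\tan y-\ip{L_0g_{z,t}}{g_{z,t}}.
\]
This proves part B with $U(t)=U_1$. The right-hand side depends only on $U_0$, $t$, and $z$. Thus the bounded sequence $U_n(t_n)$ has $U(t)$ as its only weak limit point, which proves part C.\qed

\section{Well-posedness}\label{wpsec}

For $s<0$ the product $UU_x$ need not be defined. As in \cite{KLV}, well-posedness therefore means that the flow of smooth solutions extends continuously.

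\begin{theorem}[Global well-posedness and its sharpness]\label{wpth}\leavevmode
\begin{roster}
\item Let $-1/2<s<0$ and $t_*>0$. The map $U_0\mapsto U(\cdot)$ given by \eqref{formula} is continuous from $H^s$ to $C([-t_*,t_*];H^s)$. It is the unique continuous extension of the solution map of \eqref{ncilw} on $H^\infty$. For each $t$, the map $U_0\mapsto U(t)$ is also weakly sequentially continuous.
\item Let $r<-1/2$ and $t\ne0$. The map $U_0\mapsto U(t)$ on $H^\infty$ has no continuous extension $H^r\to H^r$.
\end{roster}
\end{theorem}

\subsection{Proof of Theorem \ref{wpth}A}

Let $Q_N$ be the Fourier projection onto $|\xi|\le N$. We say that a bounded sequence $F_n$ in $H^s$ converges \emph{uniformly weakly} to $F$ if $(F_n-F)(\cdot+x_n)\rightharpoonup0$ for every real sequence $x_n$. Bounded Fourier multipliers preserve this property.

\begin{lemma}\label{uwlemma}
If $F_n\to F$ uniformly weakly, then multiplication by $F_n$ converges to multiplication by $F$ in the norm of operators $H^{1/2}\to H^{-1/2}$. The limit operator is compact.
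\end{lemma}

\begin{proof}
Compactness follows from \eqref{HS}. Each value of $Q_N(F_n-F)$ is the pairing of a translate of $F_n-F$ with a fixed function in $H^\infty$. Hence $\|Q_N(F_n-F)\|_{L^\infty}\to0$ for every $N$. By \eqref{HS} with a smaller value of $s$, the operator norm of $(1-Q_N)(F_n-F)$ tends to zero as $N\to\infty$, uniformly in $n$.
\end{proof}

Let $U_n$ be smooth solutions with $U_n(0)\to U_0$ strongly in $H^s$. We show that
\begin{equation}\label{strong}
U_n(t_n)\to U(t)\ \text{ in }H^s\quad\text{whenever }t_n\to t\text{ in }[-t_*,t_*].
\end{equation}

\emph{Step 1: uniform weak convergence.} By Theorem \ref{formulath}C, $U_n(t_n)\rightharpoonup U(t)$. This handles bounded sequences $x_n$. If $|x_n|\to\infty$, then the data $U_n(0)$ translated by $x_n$ converge weakly to zero. By translation invariance and Theorem \ref{formulath}C with zero datum, the same is true of $U_n(t_n)$. The translates of $U(t)$ also converge weakly to zero. Hence $U_n(t_n)\to U(t)$ uniformly weakly.

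\emph{Step 2: low frequencies.} We use the notation $C_+,\rho,\ell,F,R,m$ of Appendix \ref{app}, with a fixed large $\mu$. Put
\[
R_0\coloneqq(D+\mu)^{-1},\qquad\omega\coloneqq m-R_0\rho=(R-R_0)\rho .
\]
Substituting $\ell m=\rho-\mu m$ and $m=R_0\rho+\omega$ into \eqref{meq} gives
\begin{equation}\label{normalform}
(R_0\rho+\omega)_t=R_0(\ii D^2\rho+C_+F)+G,
\end{equation}
where
\[
G\coloneqq-\ii(D^2+2\mu D)\omega+2\rho_xm+(R-R_0)C_+F+RC_+(Fm).
\]

Attach an index $n$ to these quantities when they are evaluated at $U_n(t_n)$. By Step 1 and Lemma \ref{uwlemma}, the operators $R_n-R_0:C_+H^{-1/2}\to C_+H^{1/2}$ converge in norm to a compact operator. Hence $\omega_n$ and $(R_n-R_0)C_+F_n$ converge strongly in $H^{1/2}$, and $m_n$ converges weakly in $H^{1/2}$. Lemma \ref{uwlemma} then shows that $F_nm_n$ and $(Q_N\partial_x\rho_n)m_n$ converge strongly in $H^{-1/2}$. Both $\rho$ and $m$ have only positive frequencies, so
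\[
Q_N(\rho_xm)=Q_N\big((Q_N\rho_x)m\big).
\]
Thus $Q_NG_n$ converges in $L^2$. Moreover, $Q_NG$ and $\omega$ are bounded in $L^2$ along the solutions $U_n$, uniformly in $n$ and on $[-t_*,t_*]$.

The expression $\ii D^2\rho+C_+F$ is the positive-frequency part of $-Tu_{xx}-\tilde Tv_{xx}$. Apply $(D+\mu)Q_N$ to \eqref{normalform} and integrate in time. Do the same for the complex conjugate equation and for $v$. With the bounded operator $\mathcal M\coloneqq-Q_N\cT\partial_x^2$, it follows that the functions
\[
J_n(t)\coloneqq Q_NU_n(t)-\int_0^t\mathcal MQ_NU_n(\tau)\,\dd\tau
\]
are uniformly bounded in $L^2$. By dominated convergence, $J_n(t_n)$ converges in $L^2$ for every convergent sequence $t_n$. Since
\[
Q_NU_n(t)=J_n(t)+\int_0^t\mathcal Me^{(t-\tau)\mathcal M}J_n(\tau)\,\dd\tau ,
\]
the sequence $Q_NU_n(t_n)$ also converges in $L^2$.

\emph{Step 3: high frequencies.} For large $N$, Proposition \ref{apriori} gives
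\[
\|(1-Q_N)U_n(t_n)\|_s\lesssim\|U_n(t_n)\|_{s,N}\lesssim\|U_n(0)\|_{s,N}.
\]
The right-hand side tends to zero as $N\to\infty$, uniformly in $n$, because $U_n(0)$ converges in $H^s$. Together with Steps 1 and 2, this proves \eqref{strong}.

\emph{Step 4: conclusion.} The statement \eqref{strong} holds also along subsequences. It follows that $U(\cdot)$ is continuous and that $U_n\to U$ in $C([-t_*,t_*];H^s)$.

Now take any sequence of data in $H^s$ that converges strongly or weakly. By what we have just shown, we may replace its $n$th term by a smooth datum while changing the corresponding function $U(\cdot)$ by at most $1/n$ in $C([-t_*,t_*];H^s)$. Strong continuity then follows from \eqref{strong}, and weak continuity follows from Theorem \ref{formulath}C. The extension is unique because $H^\infty$ is dense.\qed

\subsection{Proof of Theorem \ref{wpth}B}

We use the one-soliton solutions of \cite{BLL1}, which are quickly verified in the present notation. For $0<\gamma<\pi$, put $w=\ii e^z$, which is real on $\Gamma$, and let
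\[
\varphi\coloneqq\frac{\ii w}{w-e^{-\ii\gamma}},\qquad U_\gamma\coloneqq\varphi+\bar\varphi .
\]
The corresponding functions $u$ and $v$ are
\[
u_\gamma(x)=\frac{\sin\gamma}{\cosh x-\cos\gamma},\qquad v_\gamma(x)=\frac{\sin\gamma}{\cosh x+\cos\gamma}.
\]
The functions $a=\partial_xU_\gamma-\ii A$ and $2\varphi_x$ lie in $\cH$ and have the same real part, so they are equal. Using $\varphi_x=\varphi+\ii\varphi^2$, we find
\[
U_\gamma^2+A=2|\varphi|^2+\ii(\varphi-\bar\varphi)=U_\gamma\cot\gamma .
\]
Hence $U_\gamma(x-t\cot\gamma)$ is a smooth solution of \eqref{Ueq}.

As $\gamma\downarrow0$, the positive function $u_\gamma$ has integral $2(\pi-\gamma)$ and concentrates at the origin, while $v_\gamma\to0$ in $L^2$. For $r<-1/2$, the data therefore converge in $H^r$ to a nonzero limit, namely $2\pi$ times a Dirac mass on $\Gamma_-$. At time $t\neq0$ the solutions have the same norms as the data, but they converge weakly to zero because $|t\cot\gamma|\to\infty$. So they do not converge in $H^r$.\qed

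\begin{remark}
These solitons illustrate Theorem \ref{formulath}. Let $U_0=U_\gamma$, $z_0=\ii(\gamma-\pi/2)$, and $k=k_{z_0}$. Then $Dk=(\varphi-\ii/2)k$ and $\Pi(\bar\varphi k)=\overline{\varphi(z_0)}\,k$, with $\varphi(z_0)=(\cot\gamma+\ii)/2$. Thus $L_0k=-\frac12\cot\gamma\cdot k$. It follows from \eqref{qdef} that $Y(t)^*k=e^{\bar z_0+t\cot\gamma}k$, in agreement with the velocity $\cot\gamma$.
\end{remark}

\section{Discussion}\label{discussion}

We have reduced the non-chiral ILW flow on the line to linear operations with one self-adjoint operator, which is built from the initial data. Several questions remain open.
\begin{enumerate}
\item Theorem \ref{wpth} does not decide the endpoint $s=-1/2$.
\item Our bounds grow with time. The quadratic conserved quantity $\int(u^2-v^2)\,\dd x$ of \cite{BLL2} is indefinite, and we do not know whether Sobolev norms stay bounded. Formula \eqref{formula} may help with this question and with soliton resolution.
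\item We have treated only real solutions. For complex data, which \cite{BLL2} also allows, the operator $L$ is no longer self-adjoint.
\item For the periodic equation of \cite{BLL3}, the strip becomes an annulus. The weight $e^z$ is not periodic, so a different multiplication operator is needed.
\end{enumerate}

\appendix

\section{Smooth solutions and a priori bounds}\label{app}

This appendix adapts arguments of \cite{KLV,CFLOP} to the system \eqref{ncilw}. The first equation of the system is a forced BO equation,
\begin{equation}\label{forced}
u_t=X(u)+F,\qquad X(u)\coloneqq\partial_x(|D|u-u^2),
\end{equation}
where
\[
F\coloneqq\ii D^2(\coth\pi D-\sgn D)u+\ii D^2\csch(\pi D)v .
\]
The symbols in $F$ are bounded and decay exponentially. Hence
\begin{equation}\label{Fbound}
\|F\|_r\le C_r\|U\|_{-1/2}\quad\text{for every }r .
\end{equation}
The system is invariant under $(u(x),v(x))\mapsto(v(-x),u(-x))$. So every statement below about $u$ holds also for $v(-x)$.

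Let $C_+$ be the Fourier projection onto $\xi\ge0$ on the line, and put
\[
\rho\coloneqq C_+u,\qquad\ell f\coloneqq Df-C_+(uf),\qquad p\coloneqq-\ii D^2+2\ii D\ell+2\rho_x .
\]
The operators $\ell$ and $p$ act on $C_+L^2$ and form the BO Lax pair used in \cite{KLV}. We need the following facts from that paper. For real $u\in H^\infty$, the operator $p$ is skew-symmetric on $C_+H^\infty$, and
\[
[p,\ell]f=-C_+(X(u)f),\qquad p\rho=C_+X(u).
\]
Along \eqref{forced} we therefore have
\begin{equation}\label{forcedlax}
\ell_tf=[p,\ell]f-C_+(Ff),\qquad\rho_t=p\rho+C_+F .
\end{equation}
If $\ell+\mu$ is invertible, put $R\coloneqq(\ell+\mu)^{-1}$ and $m\coloneqq R\rho$. Then \eqref{forcedlax} gives
\begin{equation}\label{meq}
m_t=pm+RC_+(F+Fm).
\end{equation}

\begin{proposition}\label{apriori}
Every real $U_0\in H^\infty$ is the datum of a unique smooth solution. Given $t_*,M_0>0$, there is a $\kappa_0$ such that
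\[
\sup_{|t|\le t_*}\|U(t)\|_{s,\kappa}\le Ce^{Ct_*}\|U_0\|_{s,\kappa}\qquad\text{if }\|U_0\|_s\le M_0\text{ and }\kappa\ge\kappa_0 .
\]
Here $C$ depends only on $s$.
\end{proposition}

\begin{proof}
\emph{Global existence.} The linear part of the system is a skew-adjoint multiplier plus an operator that is bounded on every $H^r$. The classical energy method (see \cite{ABFS}) therefore gives a unique local solution. For integers $r\ge2$ it satisfies
\[
\Big|\frac{\dd}{\dd t}\|U\|_r\Big|\le C_r(1+\|U_x\|_{L^\infty})\|U\|_r .
\]
So it suffices to bound $\|U\|_2$ on bounded time intervals.

By \eqref{forced} and \eqref{Fbound}, $\|U\|$ grows at most exponentially. From \eqref{forcedlax} we get
\begin{align*}
(\partial_t-p)\ell\rho&=\ell C_+F-C_+(F\rho),\\
(\partial_t-p)\ell^2\rho&=\ell^2C_+F-\ell C_+(F\rho)-C_+(F\ell\rho).
\end{align*}
The $L^2$ norm of the first right-hand side is bounded in terms of $\|U\|$, and that of the second in terms of $\|U\|_1$. The Gagliardo--Nirenberg inequality gives
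\[
\|u\|_1\lesssim\|\ell\rho\|+C(\|u\|),\qquad\|u\|_2\lesssim\|\ell^2\rho\|+C(\|u\|_1).
\]
Since $p$ is skew-symmetric, we obtain bounds first for $\|U\|_1$ and then for $\|U\|_2$.

\emph{The bound in $H^s$.} Suppose that $\kappa^{-\theta}\|U\|_{s,\kappa}\le\eta$ on some time interval, where $\eta$ is a small constant. By \eqref{HS}, $\ell+\mu\simeq D+\mu$ as forms for all $\mu\ge\kappa$. Thus $b(\mu)\coloneqq\ip{m}{\rho}$ satisfies
\[
b(\mu)\simeq\int_0^\infty\frac{|\hat u(\xi)|^2}{\xi+\mu}\,\dd\xi,\qquad
I\coloneqq\int_\kappa^\infty\mu^{2s}b(\mu)\,\dd\mu\simeq\|u\|_{s,\kappa}^2 .
\]
In addition, $\|m\|^2\lesssim b(\mu)/\mu\lesssim\mu^{-2-2s}\|U\|_{s,\kappa}^2$. From \eqref{forcedlax} and \eqref{meq},
\[
b_t=2\re\ip{m}{F}+\int_\R F|m|^2\,\dd x .
\]
By \eqref{Fbound}, $\|F\|+\|F\|_{L^\infty}\lesssim\kappa^{-s}\|U\|_{s,\kappa}$. Hence
\[
|I_t|\lesssim\int_\kappa^\infty\Big(\mu^{s-1}\|F\|\,\|U\|_{s,\kappa}+\mu^{-2}\|F\|_{L^\infty}\|U\|_{s,\kappa}^2\Big)\dd\mu\lesssim\|U\|_{s,\kappa}^2 .
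\]
Adding the same estimate for $v$ and applying Gronwall's inequality, we get $\|U(t)\|_{s,\kappa}\le Ce^{C|t|}\|U_0\|_{s,\kappa}$ as long as the smallness assumption holds. Choose $\kappa_0\geq 1$ with $Ce^{Ct_*}M_0\kappa_0^{-\theta}<\eta$. By continuity, the assumption then holds on all of $[-t_*,t_*]$.
\end{proof}

\end{document}
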